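\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GCC}{\mathrm{GCC}}

\title{The Complexity of Generalized Character Compatibility\\
on the Non-Branching Three-State Character Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

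\begin{document}
\maketitle

\begin{abstract}
A generalized character assigns a set of possible states to each species, and its character tree
prescribes the order in which the states arise. A trait that is first absent, then present and
finally dormant has the character tree $0\to1\to2$, and a species that does not express it has the
state set $\{0,2\}$. Benham, Kannan and Warnow asked in 1995 whether the compatibility of such
characters can be decided in polynomial time when $\{0,2\}$ is the only ambiguous state set. To our
knowledge, this question had been answered only for phylogenies of restricted shape.

We prove that the problem is NP-complete. We also prove that it can be solved in $O(n^4m)$ time, for
$n$ species and $m$ characters, as soon as either of the state sets $\{0\}$ and $\{2\}$ is excluded.
The first of these two cases is the Constrained Persistent Perfect Phylogeny problem if the excluded
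set is $\{2\}$. A cluster characterization turns each character into implications between clusters.
Closure under a minimum or a maximum operation then shows that propagating these implications builds a
tree with no backtracking. The same characterization gives a complete classification: for each
collection of allowed state sets, the problem is NP-complete if the collection contains one of five
explicit patterns, and polynomial-time solvable otherwise.
\end{abstract}

\section{Introduction}

A character describes a set of species by assigning a state to each of them. A set of characters is
compatible if the species can be placed on one rooted tree in which each state of each character
arises only once. Such a tree is called a perfect phylogeny, and for binary characters it can be found
in linear time~\cite{gusfield1991}. This model assumes that the state of every species is known.
However, a species that does not express a trait may never have had it, or it may have inherited the
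trait and then ceased to express it. The teeth of birds are the standard example.

Benham, Kannan and Warnow~\cite{bkw1995} introduced generalized characters to model this uncertainty.
Each species receives a set of possible states, and a character tree specifies the permitted
transitions. The Generalized Character Compatibility problem (GCC) asks whether states can be chosen
from these sets so that a perfect phylogeny with the permitted transitions exists. For a trait that
can become dormant, the character tree is
\[
  0\ (\text{absent})\ \longrightarrow\ 1\ (\text{present})\ \longrightarrow\ 2\ (\text{dormant}).
\]
All characters in this paper have this character tree. We write state sets as strings, so that
$\st{1}=\{1\}$ and $\st{02}=\{0,2\}$. For a collection $\cQ$ of nonempty state sets, $\GCC(\cQ)$ is
the problem in which all state sets belong to $\cQ$.

Benham et al.~\cite{bkw1995,bkpw1995} gave a polynomial-time algorithm for state sets that are
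directed paths of the character tree, and they proved NP-completeness for a branching character tree
with five states. The set $\st{02}$ is not a path, and it is the set that arises when a trait is not
observed. The question posed in~\cite{bkw1995} is the complexity of
$\GCC(\{\st0,\st1,\st2,\st{02}\})$, in which this is the only ambiguous set. Following Ma\v{n}uch,
Patterson and Gupta~\cite{mpg2009}, we call it the \emph{Benham--Kannan--Warnow (BKW) case}. The
problem $\GCC(\{\st1,\st{02},\st{012}\})$ was shown to be NP-complete in~\cite{bkpw1995}, but that
result needs entries about which nothing is known. Ma\v{n}uch et al.~\cite{mpg2009,mpg2011} proved
that the BKW case is polynomial-time solvable when the phylogeny must be a single branch, and
NP-complete when it must be a path. They left it open for unrestricted trees.

Two subcases of the BKW case have been studied under other names. The problem
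$\GCC(\{\st1,\st{02}\})$ is the Persistent Perfect Phylogeny, or Dollo-$1$, problem, in which every
binary character is gained once and lost at most once~\cite{bbdt2012}. Bonizzoni, Della Vedova, Soto
Gomez and Trucco~\cite{bdst2016} give a polynomial-time algorithm for it; see also~\cite{bdst2025}. The
problem $\GCC(\{\st0,\st1,\st{02}\})$ is the Constrained Persistent Perfect Phylogeny problem, in
which some species are known to have no ancestor with a given trait. Bonizzoni, Carrieri, Della Vedova
and Trucco~\cite{bcdt2014} solved it in polynomial time for matrices with an empty conflict graph, and
gave a fixed-parameter algorithm in the number of characters. They recorded its complexity as open. We
know of no later solution of this problem or of the BKW case.

Our approach comes from the work of Ugurlu and Zhang~\cite{uz2026} on Soft Tree Containment. They
express the display of a tree by conditions on single clusters, confine the vertices relevant to each
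condition to a chain, and use closure under a semilattice
operation~\cite{jeavonscooper1995,dalmau1999} to replace search by propagation. We follow these three
steps in a setting where the tree itself is unknown. A character is described by two nested clusters.
The clusters that cut the character lie on the chain between these two, and any one of them determines
both. Finally, two species that express the same traits can be merged by taking the minimum of their
states if $\st2$ does not occur, and the maximum if $\st0$ does not occur. When both sets occur,
neither operation applies, and the problem becomes hard.

With $n$ species and $m$ characters, we obtain the following results.

\begin{itemize}
\item NP-completeness of the BKW case. The problem $\GCC(\{\st0,\st1,\st2,\st{02}\})$ is NP-complete,
and it has no $2^{o(n+m)}$-time algorithm under the Exponential Time Hypothesis
(Theorem~\ref{thm:bkw}). This answers the question of~\cite{bkw1995}.

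\item Polynomial-time algorithm for one-sided instances. Both $\GCC(\{\st0,\st1,\st{02}\})$ and
$\GCC(\{\st1,\st2,\st{02}\})$ can be solved in $O(n^4m)$ time (Theorem~\ref{thm:alg}). The first
statement answers the question of~\cite{bcdt2014}. Their common subcase, the Dollo-$1$ problem, is due
to~\cite{bdst2016}, and our proof does not use that result.

\item Classification of all collections of state sets. The problem $\GCC(\cQ)$ is NP-complete if $\cQ$
contains one of five collections, and it is polynomial-time solvable otherwise
(Theorem~\ref{thm:dichotomy}). Four of the five hardness results are, to our knowledge, new.
\end{itemize}

Table~\ref{tab:landscape} lists these results next to the earlier ones. Section~\ref{sec:prelim} fixes
the terminology, and Section~\ref{sec:char} proves the cluster characterization.
Section~\ref{sec:alg} gives the algorithm, Section~\ref{sec:hard} proves the hardness of the BKW case,
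and Section~\ref{sec:all} completes the classification. We close with open problems in
Section~\ref{sec:discussion}. The three reductions omitted from Section~\ref{sec:all} are in the
appendix.

\begin{table}[H]
\centering
\small
\caption{The complexity of $\GCC(\cQ)$ for the character tree $0\to1\to2$ and phylogenies of
unrestricted shape. Every collection $\cQ$ falls under at least one row.}
\label{tab:landscape}
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
 & Allowed state sets & Complexity\\
\midrule
\cite{bkw1995,bkpw1995} & $\st{02}\notin\cQ$ & polynomial\\
\cite{bkpw1995} & $\cQ\supseteq\{\st1,\st{02},\st{012}\}$ & NP-complete\\
\cite{bdst2016} & $\cQ=\{\st1,\st{02}\}$ & polynomial\\
\midrule
Thm.~\ref{thm:alg} & $\cQ\subseteq\{\st0,\st1,\st{02}\}$ or $\cQ\subseteq\{\st1,\st2,\st{02}\}$ & $O(n^4m)$\\
Thm.~\ref{thm:bkw} & $\cQ\supseteq\{\st0,\st1,\st2,\st{02}\}$ & NP-complete\\
Prop.~\ref{prop:easy} & $\st1,\st{01}\notin\cQ$, or $\st1,\st{12}\notin\cQ$ & polynomial\\
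Prop.~\ref{prop:hard} & $\cQ\supseteq\{\st1,\st{01},\st{02}\}$, $\{\st1,\st{12},\st{02}\}$ or
$\{\st{01},\st{12},\st{02}\}$ & NP-complete\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $n$ species.

\subsection{Trees and clusters}

A \emph{tree on $X$} is a rooted tree whose leaves are identified with the elements of $X$ and in
which the root is the only vertex with exactly one child. The \emph{cluster} of a vertex is the set of
leaves at or below it, and $\cC(T)$ denotes the set of clusters of $T$.

Two sets \emph{overlap} if they intersect and neither contains the other. A family with no overlapping
pair is \emph{laminar}. A \emph{hierarchy} on $X$ is a laminar family of nonempty subsets of $X$ that
includes $X$ and all singletons. The map $T\mapsto\cC(T)$ is a bijection between the trees on $X$, up
to isomorphism, and the hierarchies on $X$~\cite[Theorem~3.5.2]{semplesteel2003}.

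The \emph{children} of a member $V$ of a hierarchy are the maximal members properly contained in $V$.
If $|V|\ge2$, they partition $V$. A hierarchy, or its tree, is \emph{binary} if every such $V$ has
exactly two children. Every hierarchy has at most $2n-1$ members and is contained in a binary
hierarchy. For a nonempty set $Y\subseteq X$, the \emph{restriction} $T|_Y$ is the tree on $Y$ whose
clusters are the nonempty sets $D\cap Y$ with $D\in\cC(T)$.

For distinct species $x,y,z$, a tree \emph{displays the triple} $xy|z$ if one of its clusters contains
$x$ and $y$ but not $z$. Such a cluster is a \emph{witness} of the triple. Whether some tree displays
all triples of a given set can be decided in polynomial time~\cite{assu1981}.

\subsection{Generalized characters}

A \emph{character} $\alpha$ assigns a nonempty set $\alpha(x)\subseteq\{0,1,2\}$ to each $x\in X$. We
call $\alpha(x)$ the \emph{entry} of $x$. A \emph{history} of $\alpha$ on a tree $T$ is a map $h$ from
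the vertices of $T$ to $\{0,1,2\}$ such that
\begin{enumerate}
\item[(i)] $h$ is $0$ at the root and does not decrease along any edge;
\item[(ii)] for each $i\in\{1,2\}$, at most one edge $(u,v)$ has $h(u)<i\le h(v)$; and
\item[(iii)] $h(x)\in\alpha(x)$ for every leaf $x$.
\end{enumerate}
The tree \emph{realizes} $\alpha$ if such a history exists. A \emph{solution} for a set $\cA$ of
characters is a tree that realizes all of them, and $\cA$ is \emph{compatible} if it has a solution.

\medskip
\noindent{\bf Generalized Character Compatibility}, $\GCC(\cQ)$\\
{\bf Instance} A set $\cA$ of $m$ characters on $X$, all of whose entries belong to $\cQ$.\\
{\bf Question} Is $\cA$ compatible?
\medskip

The usual formulation allows species at internal vertices and vertices with one child, and it allows
at most one transition of a character on an edge. It defines the same problem. A species at an internal
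vertex can be moved to a new pendant leaf with the same states, a root in state $0$ can be added on
top, and an edge that passes from state $0$ to state $2$ can be subdivided by a vertex in state $1$.

\section{The cluster characterization}\label{sec:char}

For sets $B\subseteq A\subseteq X$, the \emph{state} of a species $x$ under the pair $(A,B)$ is $0$ if
$x\notin A$, is $1$ if $x\in A\setminus B$, and is $2$ if $x\in B$. The pair \emph{explains} $\alpha$
if the state of every species $x$ belongs to $\alpha(x)$. A \emph{pair of $T$} is a pair $(A,B)$ with
$B\subseteq A$ and $A,B\in\cC(T)\cup\{\varnothing\}$. The next statement is the form, in terms of
clusters, of the extended matrix of~\cite{bbdt2012,bcdt2014}.

\begin{theorem}[Cluster characterization]\label{thm:char}
A tree $T$ realizes $\alpha$ if and only if some pair of $T$ explains $\alpha$. Hence $\cA$ is
compatible if and only if each $\alpha\in\cA$ has an explaining pair $(A_\alpha,B_\alpha)$ such that
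all the sets $A_\alpha$ and $B_\alpha$ together form a laminar family.
\end{theorem}

\begin{proof}
Let $h$ be a history. By (i) and (ii), the vertices with $h\ge i$ are those at or below the head of
one edge, or there are none. Hence the leaves with $h\ge1$ form a cluster or the empty set $A$, and the
leaves with $h=2$ form a cluster or the empty set $B\subseteq A$. By (iii), $(A,B)$ explains $\alpha$.

Conversely, let a pair $(A,B)$ of $T$ explain $\alpha$. Each nonempty set among $A$ and $B$ is the
cluster of a unique non-root vertex. Let $h(v)=2$ at and below the vertex of $B$, let $h(v)=1$ at the
other vertices at or below the vertex of $A$, and let $h(v)=0$ elsewhere. This is a history. The second
claim follows because the nonempty members of a laminar family extend to a hierarchy.
\end{proof}

We use three consequences without further mention. First, $\GCC(\cQ)$ is in NP. Second, if $T$ is a
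solution, then so is every tree $T'$ with $\cC(T)\subseteq\cC(T')$, and in particular some binary tree
is. Third, if $T$ realizes $\alpha$, then $T|_Y$ realizes the restriction of $\alpha$ to $Y$.

A \emph{BKW character} is a character with entries in $\{\st0,\st1,\st2,\st{02}\}$. For such a
character $\alpha$, let $Z_\alpha$, $C_\alpha$ and $W_\alpha$ be the sets of species with the entries
$\st0$, $\st1$ and $\st2$, respectively, and let $S_\alpha=C_\alpha\cup W_\alpha$. A pair $(A,B)$ with
$B\subseteq A$ explains $\alpha$ if and only if
\begin{equation}\label{eq:explain}
  A\setminus B=C_\alpha,\qquad W_\alpha\subseteq B,\qquad Z_\alpha\cap A=\varnothing .
\end{equation}
A set $Y$ \emph{cuts} $\alpha$ if
\[
  Y\cap C_\alpha\ne\varnothing,\qquad Y\not\subseteq C_\alpha,\qquad S_\alpha\not\subseteq Y .
\]
If $W_\alpha=\varnothing$, this says that $Y$ overlaps $C_\alpha$. The following lemma shows that the
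clusters cutting $\alpha$ lie on one chain, and that each of them determines the explaining pair. A
related necessary condition for persistent characters is stated for red-black graphs
in~\cite{bdst2025}.

\begin{lemma}[Cut]\label{lem:cut}
Let a pair $(A,B)$ of $T$ explain a BKW character $\alpha$, and let $Y\in\cC(T)$ cut $\alpha$. Then
$B\subseteq Y\subseteq A$, and
\[
  A=Y\cup C_\alpha,\qquad B=Y\setminus C_\alpha .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:explain}, $S_\alpha\subseteq A$. So $A$ meets $Y$ and is not contained in $Y$, and
laminarity gives $Y\subseteq A$. Hence $\varnothing\ne Y\setminus C_\alpha\subseteq A\setminus
C_\alpha=B$, and $B$ meets $Y$. Since $Y$ meets $C_\alpha$ and $B$ does not, $Y$ is not contained in
$B$. Thus $B\subseteq Y$. Therefore $B=Y\setminus C_\alpha$ and $A=B\cup C_\alpha=Y\cup C_\alpha$.
\end{proof}

\section{Compatibility of one-sided instances}\label{sec:alg}

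An instance is of \emph{min-type} if its entries lie in $\{\st0,\st1,\st{02}\}$, and of
\emph{max-type} if they lie in $\{\st1,\st2,\st{02}\}$. In both cases it is \emph{one-sided}.
Throughout this section, $\cA$ is a one-sided instance. A character with $C_\alpha=\varnothing$ is
explained by $(\varnothing,\varnothing)$ in the first case and by $(X,X)$ in the second, so every tree
realizes it. We delete such characters and assume that $C_\alpha\ne\varnothing$ for all
$\alpha\in\cA$.

We first show that species expressing the same traits can be merged. We then deduce that every
hierarchy that is closed under the implications of Lemma~\ref{lem:cut} extends to a solution, provided
that there is a solution at all. The algorithm grows such a hierarchy until it is binary.

\subsection{Min-closure and max-closure}

Two species $x\ne y$ are \emph{twins} if every set $C_\alpha$ contains both or neither of them. To
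\emph{merge} them is to replace them by one species with the entry $\alpha(x)\cap\alpha(y)$ in each
character $\alpha$. The two entries are both $\st1$, or both in $\{\st0,\st{02}\}$, or both in
$\{\st2,\st{02}\}$. Hence their intersection is nonempty, and the new instance has the same type as
$\cA$.

\begin{lemma}[Merging]\label{lem:merge}
Merging two twins in a compatible one-sided instance gives a compatible instance.
\end{lemma}

\begin{proof}
Let $x,y$ be the twins. By Theorem~\ref{thm:char}, there are explaining pairs $(A_\alpha,B_\alpha)$
whose sets form a laminar family $\cL$. Let $s_\alpha(x)$ and $s_\alpha(y)$ be the states of the twins
under $(A_\alpha,B_\alpha)$. These states are both $1$, or both in $\{0,2\}$.

\emph{Min-type.} For $D\in\cL$, let $D'=D\setminus\{y\}$ if $D$ contains both twins, and let
$D'=D\setminus\{x,y\}$ otherwise. The map $D\mapsto D'$ preserves inclusion and disjointness, so the
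sets $D'$ form a laminar family on $X\setminus\{y\}$. Under $(A'_\alpha,B'_\alpha)$, the state of $x$
is $\min(s_\alpha(x),s_\alpha(y))$, and all other states are unchanged. This minimum is $1$ if both
entries are $\st1$. Otherwise it lies in $\{0,2\}$, and it is $0$ if one of the entries is $\st0$. Thus
it belongs to $\alpha(x)\cap\alpha(y)$, and $x$ serves as the merged species.

\emph{Max-type.} Let $\cL_x$ consist of the members of $\cL$ that contain $x$ but not $y$. The members
of $\cL\cup\{\{y\}\}$ that contain $y$ but not $x$ form a chain; let $G$ be the largest of them. Then
$G$ overlaps no member of $\cL$, and it is disjoint from every member of $\cL_x$. Put $D'=D\cup G$ for
$D\in\cL_x$, and $D'=D$ for the other members of $\cL$. In the tree, this moves the subtree on $G$ next
to the leaf $x$.

We check that the sets $D'$ are laminar. The members of $\cL_x$ are nested, and they remain so. Let
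$D\in\cL_x$ and $E\in\cL\setminus\cL_x$.
\begin{itemize}
\item If $E$ contains both twins, then it meets $D$ and $G$ and lies in neither. Hence $D\cup
G\subseteq E$.
\item If $E$ contains $y$ but not $x$, then $E\subseteq G\subseteq D\cup G$.
\item If $E$ contains neither twin, then it contains neither $D$ nor $G$. Hence it lies in one of these
two sets or is disjoint from both.
\end{itemize}
In no case does $E$ overlap $D\cup G$.

Next, $A_\alpha\in\cL_x$ if and only if $B_\alpha\in\cL_x$. Indeed, if $x,y\in C_\alpha$, then neither
set belongs to $\cL_x$, and if $x,y\notin C_\alpha$, then the two sets contain the same twins. If both
sets belong to $\cL_x$, then $G\cap A_\alpha=\varnothing$, and so $A'_\alpha\setminus
B'_\alpha=A_\alpha\setminus B_\alpha$. As $W_\alpha\subseteq B_\alpha\subseteq B'_\alpha$ and
$Z_\alpha=\varnothing$, the pair $(A'_\alpha,B'_\alpha)$ satisfies~\eqref{eq:explain}.

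Finally, $y\in D'$ if and only if $D$ contains $x$ or $y$. Thus the new state of $y$ is
$\max(s_\alpha(x),s_\alpha(y))$. This maximum is $1$ if both entries are $\st1$. Otherwise it lies in
$\{0,2\}$, and it is $2$ if one of the entries is $\st2$. So it belongs to $\alpha(x)\cap\alpha(y)$. We
delete $x$ from all sets and let $y$ serve as the merged species.
\end{proof}

\subsection{Closed hierarchies}

A hierarchy $\cH$ is \emph{closed} if, whenever a member $Y$ of $\cH$ cuts a character $\alpha\in\cA$,
\begin{equation}\label{eq:closed}
  (Y\cup C_\alpha,\;Y\setminus C_\alpha)\text{ explains }\alpha,
  \qquad\text{and}\qquad
  Y\cup C_\alpha,\;Y\setminus C_\alpha\in\cH .
\end{equation}
By Lemma~\ref{lem:cut}, the cluster set of every solution is closed. The \emph{trivial hierarchy},
which consists of $X$ and the singletons, is closed because none of its members cuts a character.

Let $\cH$ be closed. We call $\alpha$ \emph{settled} in $\cH$ if some member of $\cH$ cuts $\alpha$, or
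if $|S_\alpha|=1$. A settled character is realized by every tree whose cluster set contains $\cH$. In
the first case this follows from~\eqref{eq:closed}, and in the second case the pair
$(C_\alpha,\varnothing)$ explains $\alpha$. If $\alpha$ is not settled, its \emph{host} is the smallest
member of $\cH$ that contains $S_\alpha$.

\begin{lemma}\label{lem:host}
Let $\alpha$ be a character that is not settled in a closed hierarchy $\cH$, and let $V$ be its host.
Then every child of $V$ is contained in $C_\alpha$ or disjoint from it.
\end{lemma}

\begin{proof}
A child of $V$ does not contain $S_\alpha$, and it does not cut $\alpha$. So it violates one of the
first two conditions in the definition of cutting.
\end{proof}

\begin{lemma}\label{lem:binary}
The tree of a closed binary hierarchy is a solution.
\end{lemma}

\begin{proof}
It suffices to consider a character $\alpha$ that is not settled. Let $V$ be its host, with children
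$V_1$ and $V_2$. By Lemma~\ref{lem:host}, the nonempty set $C_\alpha$ is $V$ or one of the children. If
$C_\alpha=V$, then $W_\alpha=\varnothing$, and $(V,\varnothing)$ explains $\alpha$. Suppose that
$C_\alpha=V_1$. Since $S_\alpha\subseteq V$ and $S_\alpha\not\subseteq V_1$, we have $\varnothing\ne
W_\alpha\subseteq V_2$. The instance is one-sided, so $Z_\alpha=\varnothing$. Hence $(V,V_2)$ explains
$\alpha$.
\end{proof}

\begin{theorem}[Extension]\label{thm:extend}
If a one-sided instance is compatible, then every closed hierarchy is contained in the cluster set of
a solution.
\end{theorem}

\begin{proof}
Let $\cH$ be closed, and let $V\in\cH$ have the children $Y_1,\dots,Y_d$, where $d\ge2$. Let $\cA_V$
consist of the characters with host $V$, restricted to $V$. This instance is one-sided, and it is
compatible because $\cA$ is. By Lemma~\ref{lem:host}, any two species in the same child $Y_i$ are twins
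in $\cA_V$. Apply Lemma~\ref{lem:merge} repeatedly, until each $Y_i$ has become a single species. The
entry of this species in $\alpha$ is $\bigcap_{x\in Y_i}\alpha(x)$, and the resulting instance on
$\{Y_1,\dots,Y_d\}$ has a solution. Replace each cluster of this solution by the union of its elements.
We obtain a laminar family $\cH_V$ of unions of children of $V$.

Let $\cH^*$ be the union of $\cH$ and all the families $\cH_V$. A member of $\cH$ contains $V$, is
disjoint from $V$, or lies in a child of $V$, so it overlaps no member of $\cH_V$. For $V'\ne V$, the
sets $V$ and $V'$ are disjoint, or one lies in a child of the other, so no member of $\cH_{V'}$
overlaps a member of $\cH_V$. Hence $\cH^*$ is a hierarchy.

The tree of $\cH^*$ realizes the settled characters. Let $\alpha$ have the host $V$. The pair that
explains the merged character yields a pair $(A,B)$ of sets in $\cH_V\cup\{\varnothing\}$. Under
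$(A,B)$, all species of $Y_i$ have one common state, and this state belongs to each of their entries. A
species outside $V$ has state $0$, which belongs to its entry because $S_\alpha\subseteq V$. Thus
$(A,B)$ explains $\alpha$.
\end{proof}

\begin{remark}
Take one Boolean variable for each subset of $X$, stating that the subset is a cluster. Laminarity and
condition~\eqref{eq:closed} are Horn clauses with at most two literals, so propagation finds the least
closed hierarchy containing a given family, if there is one. These clauses do not require the hierarchy
to be binary. Theorem~\ref{thm:extend} shows that this last requirement causes no search: any choice
that survives propagation can be kept. The same principle underlies the $2$-SAT algorithm of Even, Itai
and Shamir~\cite{eis1976}.
\end{remark}

\subsection{The algorithm}

Algorithm~\ref{alg:prop} adds one set to a closed hierarchy and restores closedness.

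\begin{algorithm}[H]
\caption{Propagating a new cluster.}
\label{alg:prop}
\begin{algorithmic}
\Procedure{Propagate}{$\cH,Y$} \Comment{$\cH$ is closed, and $\cH\cup\{Y\}$ is a hierarchy}
  \State $\cH'\gets\cH\cup\{Y\}$, and start a queue with $Y$;
  \While{the queue is not empty}
    \State remove a set $D$ from the queue;
    \For{each character $\alpha$ that $D$ cuts}
      \State $(A,B)\gets(D\cup C_\alpha,\;D\setminus C_\alpha)$;
      \State {\bf if} $(A,B)$ does not explain $\alpha$, or $A$ or $B$ overlaps a member of $\cH'$
      {\bf then return} `Fail';
      \State add those of $A$ and $B$ that are not in $\cH'$ to $\cH'$ and to the queue;
    \EndFor
  \EndWhile
  \State \Return $\cH'$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prop}
Algorithm~\ref{alg:prop} runs in $O(n^2m)$ time. If it does not fail, then it returns a closed
hierarchy containing $\cH\cup\{Y\}$. If $\cH\cup\{Y\}\subseteq\cC(T)$ for some solution $T$, then it
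does not fail.
\end{lemma}

\begin{proof}
The family $\cH'$ is a hierarchy at all times. The members of $\cH$ satisfy~\eqref{eq:closed} from the
start, and every other member passes through the queue. So the returned hierarchy is closed.

Suppose that $\cH\cup\{Y\}\subseteq\cC(T)$ for a solution $T$. As long as $\cH'\subseteq\cC(T)$,
Lemma~\ref{lem:cut} shows that the pair $(A,B)$ computed in the loop explains $\alpha$ and consists of
clusters of $T$. Hence the test does not fail, and the inclusion $\cH'\subseteq\cC(T)$ is preserved.

At most $2n-1$ sets enter the queue. Store $\cH'$ as a tree. For a set $E$, one bottom-up pass computes
$|E\cap V|$ for all $V\in\cH'$, and this suffices to test for overlaps and to insert $E$. Thus each
combination of a set $D$ and a character takes $O(n)$ time.
\end{proof}

\begin{algorithm}[H]
\caption{Compatibility of a one-sided instance.}
\label{alg:main}
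\begin{algorithmic}
\State {\bf Input}: A one-sided instance $\cA$ on $X$.
\State {\bf Output}: `Yes' and a solution if $\cA$ is compatible, and `No' otherwise.
\State delete the characters with $C_\alpha=\varnothing$;
\State $\cH\gets$ the trivial hierarchy; no pair of sets is marked;
\While{some $V\in\cH$ with at least three children has an unmarked pair $\{Y_1,Y_2\}$ of children}
  \State mark $\{Y_1,Y_2\}$;
  \State {\bf if} \Call{Propagate}{$\cH,Y_1\cup Y_2$} returns a hierarchy $\cH'$ {\bf then}
  $\cH\gets\cH'$;
\EndWhile
\State {\bf if} $\cH$ is binary {\bf then return} `Yes' and the tree of $\cH$ {\bf else return} `No'.
\end{algorithmic}
\end{algorithm}

For example, let $X=\{a,b,c,d\}$, and let $\alpha$ and $\beta$ have the entries
$(\st1,\st1,\st{02},\st0)$ and $(\st{02},\st1,\st1,\st0)$. The trial $\{a,d\}$ cuts $\alpha$ and fails,
because the pair $(\{a,b,d\},\{d\})$ gives $d$ the state $2$. The trial $\{a,b\}$ cuts $\beta$ and adds
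the cluster $\{a,b,c\}$. The result is the solution $(((a,b),c),d)$, in which $\beta$ is dormant in
$a$.

\begin{theorem}[Correctness of Algorithm~\ref{alg:main}]\label{thm:alg}
Algorithm~\ref{alg:main} solves $\GCC(\{\st0,\st1,\st{02}\})$ and $\GCC(\{\st1,\st2,\st{02}\})$ in
$O(n^4m)$ time, and it returns a solution whenever one exists.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prop}, $\cH$ is always closed, and it only grows. If the algorithm returns `Yes',
then its tree is a solution by Lemma~\ref{lem:binary}.

Suppose that $\cA$ is compatible and that the final hierarchy $\cH$ has a member $V$ with at least
three children. By Theorem~\ref{thm:extend}, $\cH\subseteq\cC(T)$ for a solution $T$, which we may take
to be binary. Among the clusters of $T$ that lie in $V$ but in no child of $V$ in $\cH$, choose a
minimal one, $D$. It exists because $V$ is such a cluster. By minimality, the two children of $D$ in
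$\cC(T)$ lie in children $Y_1$ and $Y_2$ of $V$ in $\cH$, and $Y_1\ne Y_2$. The cluster $D$ meets each
of the clusters $Y_1,Y_2$ and lies in neither, so it contains both. Hence $D=Y_1\cup Y_2$.

Since the loop has ended, the pair $\{Y_1,Y_2\}$ is marked. When it was marked, the current hierarchy
was contained in $\cH$, and so in $\cC(T)$. By Lemma~\ref{lem:prop}, the propagation did not fail, and
thus $Y_1\cup Y_2\in\cH$. This is impossible, as $Y_1$ and $Y_2$ are two of at least three children of
$V$. Therefore the final hierarchy is binary, and the algorithm returns `Yes'.

Each iteration marks a new pair of members of the final hierarchy, so there are $O(n^2)$ iterations.
An iteration takes $O(n^2)$ time to find the pair and $O(n^2m)$ time to propagate.
\end{proof}

\section{Hardness of the BKW case}\label{sec:hard}

A set $C\subseteq X$ is \emph{persistent} in a tree $T$ if $C=A\setminus B$ for a pair $(A,B)$ of $T$.
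Equivalently, $T$ realizes the character with the entry $\st1$ on $C$ and $\st{02}$ elsewhere, which we
call the \emph{character of $C$}. All our hardness results come from the following problem.

\medskip
\noindent{\bf Persistent Sets with Triples}\\
{\bf Instance} A set $X$, a family $\cF$ of subsets of $X$ with at least two elements each, and a set
$\cR$ of triples on $X$.\\
{\bf Question} Is there a tree on $X$ in which all sets of $\cF$ are persistent and all triples of
$\cR$ are displayed?
\medskip

We again call such a tree a solution. The problem is polynomial-time solvable if $\cF$ or $\cR$ is
empty. We show that the two kinds of constraints together are hard.

\subsection{The construction}

Let $\varphi$ be a $3$-CNF formula with the variables $u_1,\dots,u_p$ and $q\ge1$ clauses, and let the
$j$th clause be $\ell_{j,1}\vee\ell_{j,2}\vee\ell_{j,3}$. The set $X$ consists of
\begin{itemize}
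\item one species $w$;
\item a species $z_\ell$ for each of the $2p$ literals $\ell$; and
\item four species $a_{j,0},a_{j,1},a_{j,2},a_{j,3}$ for each clause $j$.
\end{itemize}
Let $K$ be the set of all species $a_{j,i}$. The family $\cF$ consists of $K$ and, for each variable
$u_k$ and each $\ell\in\{u_k,\neg u_k\}$, the set
\[
  C_\ell=K\cup\{z_\ell\}\cup\{z_{u_t},z_{\neg u_t}: t>k\}.
\]
For each clause $j$, the set $\cR$ contains the four triples
\[
  a_{j,0}\,w\,|\,a_{j,3}
  \qquad\text{and}\qquad
  a_{j,i-1}\,a_{j,i}\,|\,z_{\ell_{j,i}}\quad(i=1,2,3).
\]
The first triple forces the trait $K$ to become dormant on the way to $w$. A literal will be true if
its species lies outside the dormant cluster. The sets $C_\ell$ prevent two complementary literals from
being true, and the other three triples prevent a clause from being false.

\begin{lemma}\label{lem:sound}
If $(X,\cF,\cR)$ has a solution, then $\varphi$ is satisfiable.
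\end{lemma}

\begin{proof}
Let $T$ be a solution, and let $(A,B)$ be a pair of $T$ with $A\setminus B=K$. For each clause $j$, let
$Y_j$ be a witness of $a_{j,0}w|a_{j,3}$. Every set of $\cF$ contains $a_{j,0}$ and $a_{j,3}$ but not
$w$, so $Y_j$ overlaps every set of $\cF$. By Lemma~\ref{lem:cut},
\[
  B=Y_j\setminus K\quad\text{for every $j$},
  \qquad\text{and}\qquad
  Y_1\cup C_\ell\in\cC(T)\quad\text{for every literal $\ell$}.
\]
Call a literal $\ell$ \emph{selected} if $z_\ell\notin B$. As $z_\ell\notin K$, a literal is selected
if and only if its species lies outside $Y_j$, for any $j$.

Suppose that $\ell$ and $\neg\ell$ are both selected. Then the cluster $Y_1\cup C_\ell$ contains
$z_\ell$ but not $z_{\neg\ell}$, and the cluster $Y_1\cup C_{\neg\ell}$ contains $z_{\neg\ell}$ but not
$z_\ell$. Both contain $w$, so they overlap, a contradiction. Hence some assignment makes all selected
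literals true.

Fix a clause $j$. Since $a_{j,0}\in Y_j$ and $a_{j,3}\notin Y_j$, there is an $i\in\{1,2,3\}$ with
$a_{j,i-1}\in Y_j$ and $a_{j,i}\notin Y_j$. Let $D$ be a witness of
$a_{j,i-1}a_{j,i}|z_{\ell_{j,i}}$. The cluster $D$ meets $Y_j$ and is not contained in it, so
$Y_j\subseteq D$. Thus $z_{\ell_{j,i}}\notin Y_j$, and $\ell_{j,i}$ is selected. So the assignment
satisfies every clause.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $(X,\cF,\cR)$ has a solution.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Let $t_k$ and $f_k$ be the species of the true literal and of the false
literal of $u_k$. For each clause $j$, choose an index $i(j)$ such that $\ell_{j,i(j)}$ is true, and
let
\[
  L=\{a_{j,i}: i<i(j)\},\qquad U=\{a_{j,i}: i\ge i(j)\}.
\]
Partition $X$ into the following sequence of blocks:
\[
  \{w\},\ \{f_1\},\ \dots,\ \{f_p\},\ L,\ U,\ \{t_p\},\ \dots,\ \{t_1\}.
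\]
A \emph{prefix} is the union of the first $r$ blocks, for some $r\ge1$. The prefixes, the blocks and
the singletons form a hierarchy. Let $T$ be its tree.

The set $K$ is $L\cup U$. If $\ell$ is the false literal of $u_k$, then $C_\ell$ is the union of the
blocks from $\{f_k\}$ up to, but not including, $\{t_k\}$. If $\ell$ is the true literal of $u_k$, then
$C_\ell$ is the union of the blocks after $\{f_k\}$, up to and including $\{t_k\}$. So every set of
$\cF$ is a difference of two prefixes, and it is persistent in $T$.

Since $a_{j,0}\in L$ and $a_{j,3}\in U$, the prefix ending with $L$ is a witness of $a_{j,0}w|a_{j,3}$.
Consider the triple $a_{j,i-1}a_{j,i}|z_{\ell_{j,i}}$. If $i<i(j)$, then $L$ is a witness, and if
$i>i(j)$, then $U$ is a witness. If $i=i(j)$, then $z_{\ell_{j,i}}$ is one of $t_1,\dots,t_p$, and the
prefix ending with $U$ is a witness.
\end{proof}

\subsection{The hardness theorem}

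Under the Exponential Time Hypothesis (ETH), the satisfiability of $3$-CNF formulas with $p$ variables
and $q$ clauses cannot be decided in $2^{o(p+q)}$ time~\cite{ipz2001}.

\begin{theorem}[The BKW case]\label{thm:bkw}
The problem $\GCC(\{\st0,\st1,\st2,\st{02}\})$ is NP-complete. Under ETH, it cannot be solved in
$2^{o(n+m)}$ time.
\end{theorem}

\begin{proof}
Construct $(X,\cF,\cR)$ from $\varphi$. For each $C\in\cF$, take the character of $C$. For each triple
$xy|z\in\cR$, take the character with the entry $\st2$ on $x$ and $y$, the entry $\st0$ on $z$, and the
entry $\st{02}$ elsewhere. If a pair $(A,B)$ of a tree explains this character, then $B$ is a witness
of the triple. Conversely, if $D$ is a witness, then $(D,D)$ explains the character. Hence the
characters are compatible if and only if $(X,\cF,\cR)$ has a solution. By Lemmas~\ref{lem:sound}
and~\ref{lem:complete}, this holds if and only if $\varphi$ is satisfiable. The instance has
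$n=2p+4q+1$ species and $m=2p+4q+1$ characters, which gives the bound under ETH.
\end{proof}

\begin{remark}
The problem stays NP-complete if every trait must be expressed by some species. For each $\tau\in\cR$,
add a species $e_\tau$ to $X$ and to all sets of $\cF$. Give it the entry $\st1$ in the character of
$\tau$ and the entry $\st{02}$ in the characters of the other triples. A solution of the new instance
restricts to a solution of the old one. Conversely, take the tree of Lemma~\ref{lem:complete}, and
attach each $e_\tau$ to a new vertex on the edge entering the witness of $\tau$ named in that proof.
The clusters of this new vertex and of its other child explain the character of $\tau$. All new species
branch off the path from $w$ to the root between $f_p$ and $t_p$. So each enlarged set of $\cF$ is
still a difference of two clusters on this path.
\end{remark}

\section{Arbitrary state sets}\label{sec:all}

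We now allow all seven nonempty state sets. The first case of the next proposition is due to Benham et
al.~\cite{bkw1995,bkpw1995}, and the other two are elementary. All three amount to the Incomplete
Directed Perfect Phylogeny problem~\cite{ppss2004}.

\begin{proposition}\label{prop:easy}
The problem $\GCC(\cQ)$ is polynomial-time solvable if $\st{02}\notin\cQ$, if
$\st1,\st{01}\notin\cQ$, or if $\st1,\st{12}\notin\cQ$.
\end{proposition}

\begin{proof}
For disjoint sets $D,E\subseteq X$, say that $T$ \emph{separates} $D$ from $E$ if some member of
$\cC(T)\cup\{\varnothing\}$ contains $D$ and is disjoint from $E$. This always holds if $|D|\le1$. If
$|D|\ge2$, then the smallest cluster containing $D$ is the smallest cluster containing some two
elements of $D$. Hence $T$ separates $D$ from $E$ if and only if it displays $xy|z$ for all distinct
$x,y\in D$ and all $z\in E$. By~\cite{assu1981}, it suffices to express each character by separation
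requirements.

If $\st{02}\notin\cQ$, then all entries are intervals. For $i=1,2$, let
$D_i=\{x:\min\alpha(x)\ge i\}$ and $E_i=\{x:\max\alpha(x)<i\}$. A pair $(A,B)$ explains $\alpha$ if and
only if $A$ contains $D_1$ and avoids $E_1$, and $B$ contains $D_2$ and avoids $E_2$. Since
$D_2\subseteq D_1$, the smallest members of $\cC(T)\cup\{\varnothing\}$ containing $D_2$ and $D_1$ are
nested. Thus $T$ realizes $\alpha$ if and only if it separates $D_i$ from $E_i$ for $i=1,2$.

If $\st1,\st{01}\notin\cQ$, then every entry that contains $1$ contains $2$, so an explaining pair
$(A,B)$ can be replaced by $(A,A)$. If $\st1,\st{12}\notin\cQ$, then every entry that contains $1$
contains $0$, so it can be replaced by $(B,B)$. In both cases, $T$ realizes $\alpha$ if and only if it
separates $\{x:0\notin\alpha(x)\}$ from $\{x:2\notin\alpha(x)\}$.
\end{proof}

\begin{proposition}\label{prop:hard}
Let $\cQ$ be one of
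\[
  \{\st1,\st{02},\st{012}\},\qquad\{\st1,\st{12},\st{02}\},\qquad
  \{\st{01},\st{12},\st{02}\},\qquad\{\st1,\st{01},\st{02}\}.
\]
Then Persistent Sets with Triples reduces in polynomial time to $\GCC(\cQ)$, with $O(|X|)$ species and
$O(|X|+|\cF|+|\cR|)$ characters.
\end{proposition}

The reductions are in Appendix~\ref{app:all}. The NP-completeness of the first case was shown
in~\cite{bkpw1995}; it is included because the reduction for the second case also covers it.

\begin{theorem}[Classification]\label{thm:dichotomy}
Let $\cQ$ be a collection of nonempty subsets of $\{0,1,2\}$. If $\cQ$ contains one of
\[
  \{\st0,\st1,\st2,\st{02}\},\quad
  \{\st1,\st{02},\st{012}\},\quad
  \{\st1,\st{12},\st{02}\},\quad
  \{\st{01},\st{12},\st{02}\},\quad
  \{\st1,\st{01},\st{02}\},
\]
then $\GCC(\cQ)$ is NP-complete, and under ETH it cannot be solved in $2^{o(n+m)}$ time. Otherwise,
$\GCC(\cQ)$ is polynomial-time solvable.
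\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:bkw}, and from Proposition~\ref{prop:hard} applied to the
instances of Section~\ref{sec:hard}, in which $|X|+|\cF|+|\cR|=O(p+q)$.

Suppose that $\cQ$ contains none of the five collections. If $\st{02}\notin\cQ$, then
Proposition~\ref{prop:easy} applies. So let $\st{02}\in\cQ$. If $\st1\notin\cQ$, then $\st{01}$ or
$\st{12}$ is missing from $\cQ$, and Proposition~\ref{prop:easy} applies again. If $\st1\in\cQ$, then
$\cQ$ contains none of $\st{01}$, $\st{12}$ and $\st{012}$, and it does not contain both $\st0$ and
$\st2$. Hence every instance is one-sided, and Theorem~\ref{thm:alg} applies.
\end{proof}

\section{Discussion}\label{sec:discussion}

Lemma~\ref{lem:cut} holds for all BKW characters, so propagation is sound in the hard case as well.
What separates the two cases is the merging of twins. Evidence that a trait was never present is
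preserved by the minimum of two states, and evidence that it is dormant is preserved by the maximum.
Either kind of evidence alone can therefore be added to the persistent phylogeny model at polynomial
cost. The two kinds together express rooted triples, and these are enough for NP-hardness. The situation
resembles that of Horn and dual Horn formulas, each of which is tractable while their union is not.

Three questions remain. First, we have not optimized the bound $O(n^4m)$, and a better rule for
choosing the trial clusters may reduce it. Second, Algorithm~\ref{alg:main} returns some solution, and
we do not know whether a solution with the fewest dormant traits can be found in polynomial time for
one-sided instances. Third, Theorem~\ref{thm:dichotomy} concerns the character tree $0\to1\to2$. It
would be interesting to know whether a similar dichotomy holds for every fixed character tree.

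\appendix

\section{Proofs for Section~\ref{sec:all}}\label{app:all}

Let $(X,\cF,\cR)$ be an instance of Persistent Sets with Triples. Two of the reductions use three
disjoint copies of a set of species, and the third replaces each species by three species. We begin
with one lemma for each device.

\begin{lemma}\label{lem:copies}
Let $T$ be a tree on the union $\widehat X$ of three disjoint nonempty sets $X^1,X^2,X^3$. For some
index $i$, the only cluster of $T$ that contains $\widehat X\setminus X^i$ is $\widehat X$.
\end{lemma}

\begin{proof}
Choose two species in different children of $\widehat X$, and let $X^i$ contain neither of them.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $D$ be a set of three species. If all three two-element subsets of $D$ are persistent in a binary
tree $T$, then $D\in\cC(T)$.
\end{lemma}

\begin{proof}
Let $D=\{a,b,c\}$, and let $V$ be the smallest cluster containing $D$. Suppose that some $u\notin D$
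lies in $V$, and let $Y$ be the child of $V$ containing $u$. Both children of $V$ meet $D$, so $Y$
contains one or two elements of $D$.

If $Y\cap D=\{a\}$, then $Y$ overlaps $\{a,b\}$ and $\{a,c\}$. By Lemma~\ref{lem:cut}, $Y\cup\{b\}$ and
$Y\cup\{c\}$ are clusters, but these sets overlap. If $Y\cap D=\{a,b\}$, then $Y$ overlaps $\{a,c\}$
and $\{b,c\}$. By Lemma~\ref{lem:cut}, $Y\setminus\{a\}$ and $Y\setminus\{b\}$ are clusters. They both
contain $u$, so they overlap as well. Hence $V=D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
In each case, the numbers of species and characters are as claimed, and we prove that the new instance
is compatible if and only if $(X,\cF,\cR)$ has a solution.

\medskip
\emph{The collections $\{\st1,\st{02},\sigma\}$ with $\sigma\in\{\st{12},\st{012}\}$.}
Let $\widehat X$ be the union of three disjoint copies $X^1,X^2,X^3$ of $X$. For each index $i$, take
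the following characters on $\widehat X$.
\begin{itemize}
\item For $C\in\cF$, the character of the copy $C^i$.
\item For $xy|z\in\cR$, the character with $\st{02}$ on $x^i$ and $y^i$, with $\st1$ on $z^i$ and on
$\widehat X\setminus X^i$, and with $\sigma$ on the rest of $X^i$.
\end{itemize}
Given a solution of $(X,\cF,\cR)$, take the hierarchy that consists of $\widehat X$ and three copies of
its cluster set. The sets $C^i$ are persistent in this tree. If $D$ is a witness of $xy|z$, then
$(\widehat X,D^i)$ explains the corresponding character.

Conversely, let $T$ realize all characters, and choose $i$ as in Lemma~\ref{lem:copies}. Let a pair
$(A,B)$ of $T$ explain the character of $xy|z$ with index $i$. Then $A\supseteq\widehat X\setminus
X^i$, so $A=\widehat X$. Hence $x^i,y^i\in B$, while $z^i\notin B$. Thus $T|_{X^i}$ displays the copies
of all triples, and the sets $C^i$ are persistent in it. It is a solution of $(X,\cF,\cR)$.

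\medskip
\emph{The collection $\{\st{01},\st{12},\st{02}\}$.}
Add a new species $x'$ for each $x\in X$, and let $P=X\cup\{x':x\in X\}$. Let $\mathcal{S}$ consist of
the pairs $(\{x,y\},\{z\})$ for $xy|z\in\cR$, and the pairs $(\{x,x'\},P\setminus\{x,x'\})$ for
$x\in X$. Let $\widehat X$ be the union of three disjoint copies $P^1,P^2,P^3$ of $P$. For each index
$i$, take the following characters on $\widehat X$.
\begin{itemize}
\item For $(D,E)\in\mathcal{S}$, the character with $\st{02}$ on $D^i$, with $\st{01}$ on $E^i$, and
with $\st{12}$ elsewhere.
\item For $C\in\cF$, the character with $\st{01}$ on $C^i$, with $\st{12}$ on the $i$th copy of
$\{x':x\in C\}$, and with $\st{02}$ elsewhere.
\end{itemize}
Given a solution of $(X,\cF,\cR)$, replace each leaf $x$ by a vertex with the children $x$ and $x'$,
and join three copies of the resulting tree as above. For $(D,E)\in\mathcal{S}$, some cluster
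$G\subseteq P^i$ contains $D^i$ and avoids $E^i$, and $(\widehat X,G)$ explains the character of
$(D,E)$. For $C\in\cF$, take the pair with difference $C$ and add $x'$ wherever $x$ occurs. The $i$th
copy of this pair explains the character constructed from $C$.

Conversely, let $T$ realize all characters, choose $i$ as in Lemma~\ref{lem:copies}, and identify $P^i$
with $P$. If a pair $(A,B)$ of $T$ explains the character of $(D,E)$ with index $i$, then $A$ contains
$\widehat X\setminus P$, so $A=\widehat X$. Hence $B$ contains $D$ and avoids $E$. It follows that
$T|_P$ displays $\cR$ and has all the sets $\{x,x'\}$ as clusters.

Now let $C\in\cF$, and let a pair $(A,B)$ of $T|_P$ explain the restriction to $P$ of the character
constructed from $C$. Then $x'\in A$ for every $x\in C$. Since $|C|\ge2$, the cluster $A$ lies in no
cluster $\{x,x'\}$, so it contains each of those that it meets. Thus $C\subseteq A$. The entries
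$\st{01}$ give $C\cap B=\varnothing$, and the entries $\st{02}$ show that no species of $X\setminus C$
lies in $A\setminus B$. Hence $C=(A\cap X)\setminus(B\cap X)$, and $T|_X$ is a solution of
$(X,\cF,\cR)$.

\medskip
\emph{The collection $\{\st1,\st{01},\st{02}\}$.}
Replace each $x\in X$ by the set $D_x=\{x_1,x_2,x_3\}$ of three species, and take the following
characters.
\begin{itemize}
\item For $x\in X$, the characters of the three two-element subsets of $D_x$.
\item For $C\in\cF$, the character of $\bigcup_{x\in C}D_x$.
\item For $xy|z\in\cR$ and each two-element set $E\subseteq D_z$, the character with $\st1$ on $x_1$
and $y_1$, with $\st{02}$ on $E$, and with $\st{01}$ elsewhere.
\end{itemize}
Given a solution of $(X,\cF,\cR)$, replace each leaf $x$ by the subtree $((x_1,x_2),x_3)$. A
two-element subset of $D_x$ is the difference of $D_x$ and a singleton, so it is persistent. The sets
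$\bigcup_{x\in C}D_x$ are persistent too. If $G$ is a witness of $xy|z$, then $(\bigcup_{v\in
G}D_v,\varnothing)$ explains the three characters of this triple.

Conversely, let $T$ be a binary tree that realizes all characters. By Lemma~\ref{lem:triangle}, every
$D_x$ is a cluster of $T$. Let $xy|z\in\cR$. Any two of the two-element subsets of $D_z$ overlap, so
one of these subsets, say $E$, is not a cluster. Let a pair $(A,B)$ of $T$ explain the character of
$xy|z$ and $E$. Only the species of $E$ may have state $2$, so $B\subseteq E$. Also $x_1,y_1\in A$, so
$A\not\subseteq D_z$. If $z_1\in A$, then $D_z\subseteq A$, and the entries $\st{02}$ force $B=E$,
which is not a cluster. Hence $z_1\notin A$, and $T$ displays $x_1y_1|z_1$. The restriction of $T$ to
$\{x_1:x\in X\}$ is therefore a solution of $(X,\cF,\cR)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{assu1981}
A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, J.~D. Ullman.
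Inferring a tree from lowest common ancestors with an application to the optimization of relational
expressions.
\emph{SIAM Journal on Computing} 10(3):405--421, 1981.

\bibitem{bkw1995}
C.~Benham, S.~Kannan, T.~Warnow.
Of chicken teeth and mouse eyes, or generalized character compatibility.
In \emph{Combinatorial Pattern Matching (CPM 1995)}, LNCS vol.~937, pp.~17--26, 1995.

\bibitem{bkpw1995}
C.~Benham, S.~Kannan, M.~Paterson, T.~Warnow.
Hen's teeth and whale's feet: generalized characters and their compatibility.
\emph{Journal of Computational Biology} 2(4):515--525, 1995.

\bibitem{bbdt2012}
P.~Bonizzoni, C.~Braghin, R.~Dondi, G.~Trucco.
The binary perfect phylogeny with persistent characters.
\emph{Theoretical Computer Science} 454:51--63, 2012.

\bibitem{bcdt2014}
P.~Bonizzoni, A.~P. Carrieri, G.~Della Vedova, G.~Trucco.
Algorithms for the constrained perfect phylogeny with persistent characters.
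arXiv:1405.7497, 2014.

\bibitem{bdst2016}
P.~Bonizzoni, G.~Della Vedova, M.~Soto Gomez, G.~Trucco.
On computing the Dollo-1 phylogeny in polynomial time.
arXiv:1611.01017, revised version.

\bibitem{bdst2025}
P.~Bonizzoni, G.~Della Vedova, M.~Soto Gomez, G.~Trucco.
On recognizing graphs representing persistent perfect phylogenies.
arXiv:2507.18281, 2025.

\bibitem{dalmau1999}
V.~Dalmau, J.~Pearson.
Closure functions and width 1 problems.
In \emph{Principles and Practice of Constraint Programming (CP 1999)}, LNCS vol.~1713, pp.~159--173,
1999.

\bibitem{eis1976}
S.~Even, A.~Itai, A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM Journal on Computing} 5(4):691--703, 1976.

\bibitem{gusfield1991}
D.~Gusfield.
Efficient algorithms for inferring evolutionary trees.
\emph{Networks} 21(1):19--28, 1991.

\bibitem{ipz2001}
R.~Impagliazzo, R.~Paturi, F.~Zane.
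Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences} 63(4):512--530, 2001.

\bibitem{jeavonscooper1995}
P.~G. Jeavons, M.~C. Cooper.
Tractable constraints on ordered domains.
\emph{Artificial Intelligence} 79(2):327--339, 1995.

\bibitem{mpg2009}
J.~Ma\v{n}uch, M.~Patterson, A.~Gupta.
On the generalised character compatibility problem for non-branching character trees.
In \emph{Computing and Combinatorics (COCOON 2009)}, LNCS vol.~5609, pp.~268--276, 2009.

\bibitem{mpg2011}
J.~Ma\v{n}uch, M.~Patterson, A.~Gupta.
Towards a characterisation of the generalised cladistic character compatibility problem for
non-branching character trees.
In \emph{Bioinformatics Research and Applications (ISBRA 2011)}, LNCS vol.~6674, pp.~440--451, 2011.

\bibitem{ppss2004}
I.~Pe'er, T.~Pupko, R.~Shamir, R.~Sharan.
Incomplete directed perfect phylogeny.
\emph{SIAM Journal on Computing} 33(3):590--607, 2004.

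\bibitem{semplesteel2003}
C.~Semple, M.~Steel.
\emph{Phylogenetics}.
Oxford University Press, 2003.

\bibitem{uz2026}
E.~Ugurlu, L.~Zhang.
Algorithms for Soft Tree Containment on Tree-Child Networks.
arXiv:2611.11236, 2026.

\end{thebibliography}
\end{document}
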